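# Complete quantum velocity limits for multiple observables: optimality, memory, and noncommutativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum velocity limit $\vec B^{\mathsf T}D^{-1}\vec B\le I_Q$ restricts the velocities of several observables through their covariances and the quantum Fisher information. It is necessary at every instant, but we show that it is far from sufficient over an interval. We then find the necessary and sufficient condition. Up to an arbitrarily small slack, a history of means and covariance matrices can be produced within a prescribed Fisher information if and only if an explicit linear matrix inequality is solvable. This has three consequences. (i) For two times, the optimal bound has a closed form, which contains the known velocity limit and shows that an inequality of Fleming is complete. (ii) For more times, there is a new explicit inequality that retains memory of the initial state. It can force a positive Fisher information while all expectation values are at rest, and in a three-level system it exceeds every one-time and two-time bound on the same data by an unbounded factor. (iii) Noncommuting observables can be faster than commuting ones with the same moments. The largest factor is $\sqrt2$ for two times, and the factor is unbounded for three.

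## I. INTRODUCTION

Experiments far from equilibrium rarely determine the quantum state. They usually provide the means and covariances of a few observables at a number of times. It is natural to ask which such data a process of limited speed can produce.

Quantum speed limits give partial answers. The relation of Mandelstam and Tamm [1] was extended to general dynamics as $|d\langle\hat A\rangle/dt|\le\Delta A\sqrt{I_Q}$, where $I_Q$ is the quantum Fisher information [2]. For several observables, Hamazaki [3] derived the quantum velocity limit (QVL)

$$
\vec B^{\mathsf T}D^{-1}\vec B\le I_Q .\tag{1}
$$

Here $\vec B$ is the vector of velocities of the expectation values, and $D$ is their symmetrized covariance matrix after invariant observables are projected out. Bringewatt *et al.* [4] later sharpened the single-observable bound by using other monotone metrics.

A second line of work treats finite intervals. Fleming [5] proved that any operator $\hat X$, Hermitian or not, obeys

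$$
|\langle\hat X\rangle_1-\langle\hat X\rangle_0|\le(\Delta_0X^\dagger+\Delta_1X)\tan\Theta \tag{2}
$$

for two states at Bures angle $\Theta$, where $\Delta X=\langle\delta\hat X^\dagger\delta\hat X\rangle^{1/2}$ and $\delta\hat X=\hat X-\langle\hat X\rangle$. Nishiyama [6] showed that the classical version is tight for one observable, and Hasegawa [7] obtained finite-time uncertainty relations of this form. Recent multi-observable bounds use the relative entropy [8] or the mean energy [9] as the resource.

All these bounds refer to one instant or one pair of times. To our knowledge, it has not been determined whether they capture all restrictions on the data, or what the full restriction is. We settle both questions.

### A. Summary of the results

#### 1. Complete velocity limit

We characterize the histories of means and covariances that are compatible with a bound $I_Q(t)\le I(t)$. The criterion is the linear matrix inequality (5). It holds for all open or closed dynamics, and a unitary process realizes any data that satisfy it, up to an arbitrarily small slack.

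#### 2. Closed form for two times

For two times the criterion reduces to Eq. (7), whose short-time limit gives Eq. (1). The inequality itself follows from Eq. (2). The new statement is the converse: no stronger two-time bound exists, for any number of noncommuting observables.

#### 3. Velocity limit with memory

For more times we derive the explicit inequality (8), which extends Eq. (2). In a three-level example, all one-time and two-time bounds together certify a Bures length of at most $2\theta$. The new inequality certifies $\arctan[(2n-1)\theta]$, and the true length is $2n\theta$, where $n$ is an arbitrary positive integer.

#### 4. Noncommutativity

We find the optimal two-time bound for commuting observables and compare it with the general one. Noncommutativity saves at most a factor $\sqrt2$ in length. With three times, it saves an arbitrarily large factor.

### B. Organization of this paper

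Section II states the complete velocity limit, and Sec. III solves it for two times. Section IV presents the inequality with memory and the three-level example. Section V treats commuting observables, and Sec. VI concludes. The general proofs are in the Appendices.

## II. COMPLETE VELOCITY LIMIT FOR MULTIPLE OBSERVABLES

### A. Setup

We set $\hbar=1$. A *process* consists of a continuous, piecewise continuously differentiable density matrix $\hat\rho(t)$ on a finite-dimensional Hilbert space, together with time-independent observables $\hat A_1,\dots,\hat A_K$. The symmetric logarithmic derivative $\hat L$ is defined by $d\hat\rho/dt=\{\hat\rho,\hat L\}/2$, and $I_Q=\mathrm{Tr}[\hat\rho\hat L^2]$.

The *record* of the process is the pair

$$
m_k(t)=\langle\hat A_k\rangle_t,\qquad G_{kl}(t)=\langle\delta\hat A_k\,\delta\hat A_l\rangle_t .\tag{3}
$$

The matrix $G$ is positive semidefinite. Its real part $C$ is the symmetrized covariance matrix, and its imaginary part is $\langle[\hat A_k,\hat A_l]\rangle/2i$. A prescribed record is any collection of real vectors $\vec m$ and matrices $G\succeq0$.

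Conserved quantities are included by adding them to the list of observables. They have zero velocity, so block inversion turns $\vec B^{\mathsf T}C^{-1}\vec B$ for the enlarged list into the left-hand side of Eq. (1).

A *budget* is a function $I(t)$ that is to bound $I_Q(t)$ from above. Its accumulated length is

$$
\ell(t)=\frac12\int_0^t\sqrt{I(t')}\,dt' .\tag{4}
$$

For $I=I_Q$, this is the Bures length of the process. For unitary dynamics one may take $I=4\Delta H^2$.

We use two standard facts about the Bures angle $\Theta(\hat\rho,\hat\sigma)=\arccos\|\sqrt{\hat\rho}\sqrt{\hat\sigma}\|_1$.

- Given a purification of $\hat\rho$ with an ancilla of the same dimension, some purification of $\hat\sigma$ has overlap $\cos\Theta$ with it [10].
- If $I_Q\le I$, then $\Theta(\hat\rho(s),\hat\rho(t))\le\ell(t)-\ell(s)$ for $s\le t$ [11].

### B. Quantum velocity limit

Fix times $0=t_0<t_1<\dots<t_N$, and write $\vec m_j$, $G_j$, and $\ell_j$ for the values at $t_j$. The unknowns are an $(N+1)\times(N+1)$ Hermitian matrix $\Gamma$ with unit diagonal and vectors $\vec V_{ij}\in\mathbb C^K$. We collect the vectors into the $K\times(N+1)$ matrices $V_i=(\vec V_{i0},\dots,\vec V_{iN})$. The complete QVL is the solvability of

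$$
\vec V_{ii}=0,\qquad \vec V_{ij}-\vec V_{ji}^{\,*}=\Gamma_{ij}\,(\vec m_j-\vec m_i),\tag{5a}
$$

$$
\begin{pmatrix}G_i&V_i\\V_i^\dagger&\Gamma\end{pmatrix}\succeq0,\tag{5b}
$$

$$
\mathrm{Re}\,\Gamma_{j-1,j}\ge\cos\min\{\ell_j-\ell_{j-1},\pi/2\},\tag{5c}
$$

for all indices. The star denotes entrywise complex conjugation. Our main result has three parts.

**(a) Necessity.** *If a process has the given record at $t_0,\dots,t_N$ and satisfies $I_Q\le I$, then Eq. (5) is solvable.*

**(b) Sufficiency.** *Let $I$ be continuous and positive, and let Eq. (5) be solvable. For every $\epsilon>0$, some unitary pure-state process in dimension $N+K+1$ has exactly the given record at $t_0,\dots,t_N$ and satisfies $I_Q\le(1+\epsilon)I$. If a solution has invertible $\Gamma$, one can take $\epsilon=0$.*

**(c) Continuous records.** *Let $\vec m$, $G$, and $I>0$ be continuous on $[0,T]$, and let Eq. (5) be solvable for every finite set of times. For every $\epsilon>0$, some finite-dimensional unitary pure-state process satisfies $I_Q\le(1+\epsilon)I$ and has a record within $\epsilon$ of the given one at all times.*

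The proofs are in Appendices A and B. It follows that Eq. (5) implies every universally valid restriction on the record and the budget that is stable under limits. Checking Eq. (5) is a semidefinite feasibility problem whose size does not depend on the Hilbert-space dimension.

The least Fisher information needed for a record at finitely many times is therefore

$$
\inf\int_0^{t_N}I_Q\,dt=\min_{\text{(5a), (5b)}}\ \sum_{j=1}^N\frac{4\arccos^2(\mathrm{Re}\,\Gamma_{j-1,j})}{t_j-t_{j-1}},\tag{6}
$$

where the infimum runs over all processes with that record. This is a convex minimization, since $\arccos^2$ is convex on $[-1,1]$.

### C. Connections with previous literature

For invertible $\Gamma$, Eq. (5b) reads $V_i\Gamma^{-1}V_i^\dagger\preceq G_i$. It parallels the matrix form $\vec B\vec B^{\mathsf T}/I_Q\preceq D$ of Eq. (1). The scalar $I_Q$ is replaced by the overlap matrix of the states at all times, and the velocity by two-time matrix elements.

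Inequalities with several test points go back to Barankin [12] in statistics. Here the overlaps are unknown, only neighboring ones are tied to the budget, and Eq. (5a) couples the inequalities at different times. The construction of operators from a Gram matrix, which we use for sufficiency, is familiar from noncommutative polynomial optimization [13,14].

Optimality refers to the information in the record. If more is known, such as the eigenbasis of the state [2,4] or algebraic relations among the observables, further bounds become available. Section V gives an example.

## III. CLOSED FORM FOR TWO TIMES

Let $N=1$ and $\vec{\mathfrak B}=\vec m_1-\vec m_0$. Equation (5) is then solvable if and only if (Appendix C)

$$
\ell_1\ge\Theta_*,\qquad
\tan^2\Theta_*=\sup_{0<s<1}\ \vec{\mathfrak B}^{\mathsf T}\left(\frac{G_0}{s}+\frac{G_1^*}{1-s}\right)^{-1}\vec{\mathfrak B},\tag{7}
$$

with $\Theta_*\in[0,\pi/2]$. For a singular matrix, the quadratic form is evaluated with the pseudoinverse if $\vec{\mathfrak B}$ lies in the range, and is infinite otherwise.

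The angle $\Theta_*$ is the best bound obtained from Eq. (2) over all complex linear combinations of the $\hat A_k$. Whenever $\Theta_*>0$, it is attained in dimension $K+2$ by a time-independent Hamiltonian with $t_1\Delta H=\Theta_*$. Fleming's inequality is thus complete for two times. Previously known tightness [6] concerned one classical observable.

To recover Eq. (1), assume that $C$ is invertible, apply Eq. (7) to $[t,t+dt]$, and set $s=1/2$. The imaginary parts of $G_0$ and $G_1^*$ cancel to leading order, so

$$
\tan^2\Theta_*\ge\tfrac14\vec B^{\mathsf T}C^{-1}\vec B\,dt^2+o(dt^2).
$$

The length is $\tfrac12\sqrt{I_Q}\,dt+o(dt)$ wherever $I_Q$ is continuous, and Eq. (1) follows. The time-dependent invariant observables of Ref. [3] are covered by freezing them at time $t$.

## IV. VELOCITY LIMIT WITH MEMORY

### A. Inequality for many times

The restrictions beyond two times can be made explicit. Let $\hat X_1,\dots,\hat X_N$ be complex linear combinations of the identity and the $\hat A_k$. Assume $I_Q\le I$ and $\ell_N<\pi/2$, and define

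$$
\tau_j=\tan\ell_j,\qquad \hat S_j=\sum_{i=j}^N\hat X_i .
$$

Then (Appendix D)

$$
\left|\sum_{j=1}^N\Big(\langle\hat X_j\rangle_j-\langle\hat X_j\rangle_0\Big)\right|
\le\sum_{j=1}^N\Big[\tau_j\,\Delta_jX_j+(\tau_j-\tau_{j-1})\,\Delta_0S_j^\dagger\Big].\tag{8}
$$

Subscripts on means and fluctuations label the time, and all of these quantities are determined by the record.

For $N=1$ we recover Eq. (2). Inserting $\Delta_0S_j^\dagger\le\sum_{i\ge j}\Delta_0X_i^\dagger$ turns the right-hand side into the sum of $N$ separate Fleming bounds. Hence Eq. (8) is never weaker than that sum, and it gains whenever the initial fluctuations of different $\hat X_i$ cancel.

The mechanism is a constraint on the weak values [15] of the observables between the initial and the present state. The covariances confine these weak values to the intersection of two ellipsoids. Equation (2) only requires the intersection to be nonempty. Equation (8) also charges for the distance that the weak values travel as the intersection moves. Rates of change of weak values were studied for their own sake in Ref. [16]. Here they are eliminated and need not be measured.

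### B. Instantaneous form

Suppose that a differentiable family of combinations $\hat X(t)$ satisfies $\langle\hat X(t)^\dagger\hat X(t)\rangle_t=0$. An example is the raising operator along the axis of a spin coherent state. In Eq. (8), take $N=2$, $\hat X_1=-\hat X(t)$, $\hat X_2=\hat X(t+dt)$, and $I=I_Q$. Wherever $I_Q$ is continuous and $\ell(t)<\pi/2$, the limit $dt\to0$ gives

$$
\sqrt{I_Q(t)}\;\Delta_0X^\dagger\ \ge\ 2\cos^2\ell\,\Big(|\langle\dot X\rangle_0|-\tan\ell\;\Delta_0\dot X^\dagger\Big).\tag{9}
$$

Here $\hat X=\hat X(t)$ and its derivative $\dot X$ are evaluated in the initial state. Like Eq. (1), this bounds the Fisher information at a single time. Unlike Eq. (1), it can be nontrivial when $\vec B=0$.

### C. Example: a three-level system

Fix $0<\theta<\pi/4$ and an integer $n\ge1$, and take

$$
\hat A_1=|0\rangle\langle2|+|2\rangle\langle0|-2\cot2\theta\,|2\rangle\langle2|,\qquad
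\hat A_2=|1\rangle\langle2|+|2\rangle\langle1| .\tag{10}
$$

The initial state is $\cos\theta|0\rangle+\sin\theta|2\rangle$. It is an eigenstate of $\hat A_1$ with eigenvalue $\tan\theta$, and it has $\langle\hat A_2\rangle_0=0$ and $\Delta_0A_2=\sin\theta$.

The process has two stages.

1. The state rotates to $|0\rangle$ along the shortest arc.
2. The state is $\cos\varphi(t)|0\rangle+\sin\varphi(t)|1\rangle$. The angle starts at zero and moves monotonically between the turning points $\varphi(t_j)=(-1)^j\theta$, for $j=1,\dots,n$.

The total length is $2n\theta$. Throughout the second stage both means vanish, and $\hat A_2-\tan\varphi\,\hat A_1$ annihilates the state.

**Earlier bounds.** Consider the fictitious budget that equals the true $I_Q$ until $t_1$ and vanishes afterwards. Its total length is $2\theta$. It satisfies Eq. (1) at all times, because $\vec B=0$ in the second stage. The same holds for the refinements in Refs. [2,4], which also bound $\vec B$.

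This budget also satisfies Eq. (7) for every pair of times:

- Up to $t_1$, it is the true Fisher information.
- Two times in the second stage have $\vec{\mathfrak B}=0$.
- A first-stage state at angle $\alpha$ from $|0\rangle$ lies within $\alpha+\theta$ of every state after $t_1$. This is the length that the budget supplies between them.

Since Eq. (7) is optimal, no combination of one-time and two-time bounds on this record can certify a length above $2\theta$.

**The new bound.** In Eq. (8), choose

$$
\hat X_j=c_j\big[(-1)^j\hat A_2-\tan\theta\,\hat A_1\big],
$$

with $c_j=2$ for $j<n$ and $c_n=1$. Then $\langle\hat X_j\rangle_j=\Delta_jX_j=0$, and the left-hand side equals $(2n-1)\tan^2\theta$. The coefficient of $\hat A_2$ in $\hat S_j$ is $(-1)^j$, so $\Delta_0S_j^\dagger=\sin\theta$. The right-hand side telescopes to $\tau_n\sin\theta$. Every process with this record therefore has length

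$$
\ell(t_n)\ge\arctan\frac{(2n-1)\tan\theta}{\cos\theta}\ge\arctan[(2n-1)\theta].\tag{11}
$$

If $\ell(t_n)\ge\pi/2$, this holds trivially.

| Source of the bound | Length |
|---|---|
| Equation (1), integrated | at most $\theta$ |
| All one-time and two-time bounds together | at most $2\theta$ |
| Equation (8) | at least $\arctan[(2n-1)\theta]$ |
| Actual process | $2n\theta$ |

For $n\gg1$ and $n\theta\ll1$, the new bound is asymptotically exact and exceeds the earlier ones by a factor of order $n$. For $\theta\to0$ with $n\theta\to\infty$, the earlier bounds tend to zero while the new one tends to $\pi/2$.

The improvement is also pointwise. In the second stage, Eq. (9) with $\hat X=\hat A_2-\tan\varphi\,\hat A_1$ gives $\sqrt{I_Q}\ge2|\dot\varphi|\cos^2\ell$ as long as $\ell<\pi/2$. The true value is $2|\dot\varphi|$, whereas Eq. (1) gives only $I_Q\ge0$.

Both sides of Eq. (8) are continuous in the record, so the gap in length survives weak noise that makes the covariance matrices invertible. One could also detect the motion by adding products of the $\hat A_k$ to Eq. (1), but that requires fourth moments.

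## V. COMMUTING AND NONCOMMUTING OBSERVABLES

The observables constructed in part (b) need not commute, even when $G$ is real. We now ask how much length this saves. For a record with real $G$, let $\ell_{\rm c}$ be the infimum of the length over processes with mutually commuting observables. These include all classical stochastic processes on finitely many states.

### A. Two times

Define the moment matrices

$$
\mathsf M_j=\begin{pmatrix}1&\vec m_j^{\mathsf T}\\ \vec m_j&C_j+\vec m_j\vec m_j^{\mathsf T}\end{pmatrix},
$$

with indices starting at zero. We show in Appendix E that

$$
\cos\ell_{\rm c}=(\mathsf M_0\,\#\,\mathsf M_1)_{00},\tag{12}
$$

where $\#$ is the matrix geometric mean, and that

$$
\Theta_*\le\ell_{\rm c}\le\arccos(\cos^2\Theta_*)\le\sqrt2\,\Theta_* .\tag{13}
$$

Equation (12) extends Ref. [6] to several observables. Its upper bound on the overlap is of the moment-matrix type studied by Bach [17], and the attaining construction follows the idea of Matsumoto's reverse test [18]. The comparison (13) is, to our knowledge, new.

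A precessing spin shows that the constant $\sqrt2$ is optimal. Take $\hat A_1=\hat\sigma^z$, $\hat A_2=\hat\sigma^x$, and the state $\cos\varphi|{\uparrow}\rangle+\sin\varphi|{\downarrow}\rangle$. Then $\vec m=(\cos2\varphi,\sin2\varphi)^{\mathsf T}$ and $G=\mathbb 1-\vec m\vec m^{\mathsf T}$. Commuting observables with this record have joint outcomes on the tangent to the unit circle at $\vec m$, with unit variance along the tangent.

The tangents for $\varphi=0$ and $\varphi=\theta\in(0,\pi/2)$ meet in one point, at distance $\tan\theta$ from each mean. By Cantelli's inequality, this point has probability at most $\cos^2\theta$ at either time. The overlap of the two distributions is therefore at most $\cos^2\theta$. Hence $\ell_{\rm c}\ge\arccos(\cos^2\theta)$, while $\Theta_*\le\theta$. The ratio tends to $\sqrt2$ as $\theta\to0$.

### B. Three times

Record the same spin at $\varphi=-\theta,0,\theta$. The middle tangent meets the other two at distinct points. Let $p$ and $p'$ be their probabilities at the middle time, so that $p+p'\le1$. For commuting observables, the two consecutive Bures angles are at least $\arccos\sqrt p$ and $\arccos\sqrt{p'}$. Their sum is at least $\pi/2$, and so

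$$
\ell_{\rm c}\ge\frac\pi2\qquad\text{for every }0<\theta<\pi/2.\tag{14}
$$

The spin itself needs only the length $2\theta$. The advantage of noncommutativity is thus unbounded for three times, although the commutator has zero expectation value throughout.

## VI. CONCLUSION AND OUTLOOK

We have determined which records of means and covariances are compatible with a given quantum Fisher information. The criterion (5) contains the velocity limit (1) and Fleming's inequality (2), and no stronger criterion can be stated in terms of the same information. Its content beyond two times is substantial: the explicit inequalities (8) and (9) improve the earlier bounds by an unbounded factor with two observables of a three-level system.

Several questions remain. For general $N$, the criterion is a semidefinite program, and we do not claim that Eq. (8) exhausts it. For commuting observables, we have the exact answer only for two times. It would also be useful to find complete limits for prescribed algebras, such as Pauli strings or canonical variables, and for the current-based velocity limit of Ref. [3].

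## APPENDIX A: PROOF OF STATEMENTS (a) AND (b) AND OF EQ. (6)

**Necessity.** Choose purifications $|\psi_j\rangle$ of $\hat\rho(t_j)$ one after another, so that

$$
\langle\psi_{j-1}|\psi_j\rangle=\cos\theta_j,\qquad
\theta_j=\Theta(\hat\rho(t_{j-1}),\hat\rho(t_j))\le\min\{\ell_j-\ell_{j-1},\pi/2\}.\tag{A1}
$$

The observables act trivially on the ancilla. Put $|\phi_{ik}\rangle=(\hat A_k-m_{ik})|\psi_i\rangle$, and define

$$
\Gamma_{ij}=\langle\psi_i|\psi_j\rangle,\qquad(\vec V_{ij})_k=\langle\phi_{ik}|\psi_j\rangle .
$$

Then $\vec V_{ii}=0$. Since $\hat A_k$ is Hermitian,

$$
(\vec V_{ij})_k+m_{ik}\Gamma_{ij}=\langle\psi_i|\hat A_k|\psi_j\rangle=(\vec V_{ji})_k^*+m_{jk}\Gamma_{ij},
$$

which is Eq. (5a). The matrix in Eq. (5b) is the Gram matrix of $\phi_{i1},\dots,\phi_{iK},\psi_0,\dots,\psi_N$. Equation (5c) follows from Eq. (A1).

**Construction of the observables.** First let $\Gamma$ be invertible. Choose a basis $|\psi_0\rangle,\dots,|\psi_N\rangle$ of $\mathbb C^{N+1}$ with Gram matrix $\Gamma$, and define operators $\hat a_k$ by

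$$
\langle\psi_i|\hat a_k|\psi_j\rangle=(\vec V_{ij})_k+m_{ik}\Gamma_{ij}.
$$

By Eq. (5a), they are Hermitian and have means $\vec m_i$ in $|\psi_i\rangle$. The resolution of the identity $\sum_{jj'}|\psi_j\rangle(\Gamma^{-1})_{jj'}\langle\psi_{j'}|$ shows that their covariance matrix in $|\psi_i\rangle$ is $V_i\Gamma^{-1}V_i^\dagger$.

By Eq. (5b), the remainder $G_i-V_i\Gamma^{-1}V_i^\dagger$ is positive semidefinite. Let $|r_{ik}\rangle\in\mathbb C^K$ be the $k$th column of its square root. Because the $|\psi_i\rangle$ form a basis, $\hat R_k|\psi_i\rangle=|r_{ik}\rangle$ defines a linear map $\hat R_k$. Set

$$
\hat A_k=\begin{pmatrix}\hat a_k&\hat R_k^\dagger\\ \hat R_k&0\end{pmatrix}\quad\text{on }\mathbb C^{N+1}\oplus\mathbb C^K .
$$

These observables have means $\vec m_i$ and covariance matrix $G_i$ in the state $|\psi_i\rangle\oplus0$.

**Construction of the dynamics.** A piecewise continuously differentiable curve of unit vectors with $\langle\psi|\dot\psi\rangle=0$ is generated by

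$$
\hat H=i\big(|\dot\psi\rangle\langle\psi|-|\psi\rangle\langle\dot\psi|\big),\tag{A2}
$$

and it has $I_Q=4\Delta H^2=4\|\dot\psi\|^2$.

Adjust the phases of the $|\psi_j\rangle$ so that consecutive overlaps equal $\cos\theta_j=|\Gamma_{j-1,j}|$. This does not change the record. Join consecutive vectors by great-circle arcs, traversed with angular speed proportional to $\sqrt{I(t)}$. On the $j$th arc,

$$
I_Q(t)=\left(\frac{\theta_j}{\ell_j-\ell_{j-1}}\right)^2I(t),
$$

which is at most $I(t)$ by Eq. (5c).

**Singular $\Gamma$.** The pair $(\Gamma,V)=(\mathbb 1,0)$ solves Eqs. (5a) and (5b), and these conditions are convex. Hence $((1-\eta)\Gamma+\eta\mathbb 1,\,(1-\eta)V)$ also solves them, and its first component is invertible for $0<\eta<1$. For small $\eta$, its angles obey $\theta_j\le\sqrt{1+\epsilon}\,(\ell_j-\ell_{j-1})$. The construction above then proves (b).

**Equation (6).** The solutions of Eqs. (5a) and (5b) form a nonempty compact set, so the minimum exists. For any process, Eq. (A1) and the Cauchy–Schwarz inequality give

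$$
\int_{t_{j-1}}^{t_j}I_Q\,dt\ge\frac{4\theta_j^2}{t_j-t_{j-1}} .
$$

Conversely, apply the construction to a minimizer, traverse each arc at constant speed, and let $\eta\to0$.

## APPENDIX B: PROOF OF STATEMENT (c)

Apply (b), with $\epsilon/2$ in place of $\epsilon$, to a grid on $[0,T]$. Denote the resulting state by $|\psi(t)\rangle$ and its record by $(\vec m',G')$. Below, $o(1)$ tends to zero with the mesh, uniformly in $t$.

**Between grid points.** On the $j$th arc, $|\psi(t)\rangle=\alpha|\psi_{j-1}\rangle+\beta|\psi_j\rangle$ with $\alpha,\beta\ge0$ and

$$
\alpha+\beta\le1/\cos(\theta_j/2)=1+o(1).
$$

Let $\hat X=\sum_kz_k[\hat A_k-m_k(t)]$ with $\|z\|=1$. By uniform continuity of the record, $\|\hat X\psi_i\|^2=z^\dagger G(t)z+o(1)$ for $i=j-1,j$. The triangle inequality then gives

$$
z^\dagger G'(t)z\le\|\hat X\psi(t)\|^2\le z^\dagger G(t)z+o(1).
$$

For real $z$, we also have

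$$
|\langle\psi(t)|\hat X|\psi(t)\rangle-\langle\psi_j|\hat X|\psi_j\rangle|\le\|\psi(t)-\psi_j\|\,\big(\|\hat X\psi(t)\|+\|\hat X\psi_j\|\big)=o(1).
$$

Thus $\vec m'=\vec m+o(1)$ and $G=G'+E+o(1)$, where $E(t)\succeq0$ is the positive part of $G(t)-G'(t)$. Fix the grid so that these errors are below $\epsilon/3$.

**Supplying the missing covariance.** The function $E$ is continuous. Choose points $s_1,\dots,s_M$ and smooth real functions $c_i(t)$ with $\sum_ic_i^2=1$, supported so close to $s_i$ that $\sum_ic_i(t)^2E(s_i)$ is within $\epsilon/3$ of $E(t)$.

On $\mathbb C^M\oplus(\mathbb C^M\otimes\mathbb C^K)$, let $\hat A_k''$ be the block-off-diagonal Hermitian operator with

$$
\hat A_k''|i\rangle=|i\rangle\otimes E(s_i)^{1/2}|k\rangle .
$$

In the state $|\chi(t)\rangle=\sum_ic_i(t)|i\rangle$, these operators have zero means and covariance matrix $\sum_ic_i^2E(s_i)$.

Now take the observables $\hat A_k\oplus\eta^{-1/2}\hat A_k''$ and the state $\sqrt{1-\eta}\,|\psi\rangle\oplus\sqrt\eta\,|\chi\rangle$, which is generated by Eq. (A2). As $\eta\to0$, its record converges uniformly to $(\vec m',\,G'+\sum_ic_i^2E(s_i))$. Its Fisher information is at most $(1+\epsilon/2)I+4\eta\|\dot\chi\|^2$. Since $I$ has a positive minimum, a sufficiently small $\eta$ proves (c).

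## APPENDIX C: PROOF OF EQ. (7)

Multiply $\Gamma_{01}$ and $\vec V_{01}$ by a phase, and $\Gamma_{10}$ and $\vec V_{10}$ by its conjugate. This preserves Eqs. (5a) and (5b). We may therefore assume $\Gamma_{01}=\cos\vartheta$ with $0\le\vartheta\le\pi/2$.

If $\vartheta=0$, Eq. (5b) forces $\vec V_{01}=\vec V_{10}=0$. Then $\vec{\mathfrak B}=0$ and $\Theta_*=0$.

If $\vartheta>0$, taking Schur complements turns Eq. (5b) into

$$
\vec V_{01}\vec V_{01}^\dagger\preceq\sin^2\vartheta\,G_0,\qquad
\vec V_{10}\vec V_{10}^\dagger\preceq\sin^2\vartheta\,G_1 .
$$

Equation (5a) is then solvable exactly when $\cot\vartheta\,\vec{\mathfrak B}$ belongs to

$$
\mathcal E=\big\{G_0^{1/2}\xi+(G_1^*)^{1/2}\zeta:\ \|\xi\|\le1,\ \|\zeta\|\le1\big\}.
$$

This set is compact and convex, with support function $\sqrt{z^\dagger G_0z}+\sqrt{z^\dagger G_1^*z}$. By the separation theorem, membership is equivalent to

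$$
\cos\vartheta\,|z^\dagger\vec{\mathfrak B}|\le\sin\vartheta\Big(\sqrt{z^\dagger G_0z}+\sqrt{z^\dagger G_1^*z}\Big)\quad\text{for all }z\in\mathbb C^K.\tag{C1}
$$

This is Eq. (2) for $\hat X=\sum_kz_k^*\hat A_k$. The identities

$$
(\sqrt a+\sqrt b)^2=\inf_{0<s<1}\left(\frac as+\frac b{1-s}\right),\qquad
\sup_z\frac{|z^\dagger v|^2}{z^\dagger Qz}=v^\dagger Q^{-1}v
$$

show that Eq. (C1) holds if and only if $\vartheta\ge\Theta_*$. Together with Eq. (5c), this proves Eq. (7).

If $\Theta_*>0$, the choice $\vartheta=\Theta_*$ gives an invertible $\Gamma$. Appendix A then yields a single arc in dimension $K+2$. At constant speed, its Hamiltonian (A2) is time independent.

## APPENDIX D: PROOF OF EQ. (8)

Use the purifications in Eq. (A1), and put $\gamma_j=\langle\psi_0|\psi_j\rangle$. The triangle inequality for angles gives $|\gamma_j|\ge\cos\ell_j>0$. Define the weak value

$$
w_j(\hat X)=\langle\psi_0|\hat X|\psi_j\rangle/\gamma_j .
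$$

It is linear in $\hat X$, and $w_0(\hat X)=\langle\hat X\rangle_0$.

**Distance from the present mean.** The vector $(\hat X-\langle\hat X\rangle_j)|\psi_j\rangle$ has norm $\Delta_jX$ and is orthogonal to $|\psi_j\rangle$. The component of $|\psi_0\rangle$ orthogonal to $|\psi_j\rangle$ has norm at most $\sin\ell_j$. Hence

$$
|w_j(\hat X)-\langle\hat X\rangle_j|\le\tau_j\,\Delta_jX .\tag{D1}
$$

**Change between consecutive times.** If $\Delta_0X^\dagger=0$, then $w_j(\hat X)$ does not depend on $j$. Otherwise, write $(\hat X-\langle\hat X\rangle_0)^\dagger|\psi_0\rangle=\Delta_0X^\dagger\,|e\rangle$, where $|e\rangle$ is a unit vector orthogonal to $|\psi_0\rangle$. Then

$$
w_j(\hat X)-w_{j-1}(\hat X)=\frac{\Delta_0X^\dagger}{\gamma_{j-1}\gamma_j}
\det\begin{pmatrix}\langle\psi_0|\psi_{j-1}\rangle&\langle\psi_0|\psi_j\rangle\\ \langle e|\psi_{j-1}\rangle&\langle e|\psi_j\rangle\end{pmatrix}.
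$$

Replacing $|\psi_j\rangle$ by $|\psi_j\rangle-\cos\theta_j|\psi_{j-1}\rangle$ leaves the determinant unchanged. By Bessel's inequality, the two columns then have norms at most $1$ and $\sin\theta_j$. Hadamard's inequality gives

$$
|w_j(\hat X)-w_{j-1}(\hat X)|\le\frac{\sin(\ell_j-\ell_{j-1})}{\cos\ell_{j-1}\cos\ell_j}\,\Delta_0X^\dagger=(\tau_j-\tau_{j-1})\,\Delta_0X^\dagger .\tag{D2}
$$

**Summation.** Summation by parts yields

$$
\sum_j\big(\langle\hat X_j\rangle_j-\langle\hat X_j\rangle_0\big)
=\sum_j\big[\langle\hat X_j\rangle_j-w_j(\hat X_j)\big]+\sum_j\big[w_j(\hat S_j)-w_{j-1}(\hat S_j)\big].
$$

Applying Eq. (D1) to the first sum and Eq. (D2) to the second proves Eq. (8).

## APPENDIX E: PROOF OF EQS. (12) AND (13)

For commuting observables, let $P$ and $Q$ be the joint outcome distributions at the two times. Monotonicity of the fidelity shows that the length is at least $\arccos\sum_x\sqrt{P(x)Q(x)}$. Rotating $\sqrt P$ into $\sqrt Q$ attains this value. Thus $\cos\ell_{\rm c}$ is the supremum of the overlap $\sum_x\sqrt{P(x)Q(x)}$ over finitely supported distributions with the given moments.

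**Upper bound.** The geometric mean of two positive semidefinite matrices is the largest symmetric $\mathsf Y$ for which

$$
\begin{pmatrix}\mathsf M_0&\mathsf Y\\ \mathsf Y&\mathsf M_1\end{pmatrix}\succeq0 .
$$

It is covariant under invertible congruences and acts entrywise on diagonal matrices [19].

With $u_x=(1,x^{\mathsf T})^{\mathsf T}$, the choice $\mathsf Y=\sum_x\sqrt{P(x)Q(x)}\,u_xu_x^{\mathsf T}$ makes this block matrix a Gram matrix. Hence the overlap $\mathsf Y_{00}$ is at most $F=(\mathsf M_0\#\mathsf M_1)_{00}$.

**Attainment.** Diagonalize the two matrices simultaneously by congruence on the range of their sum:

$$
\mathsf M_0=\sum_j\alpha_jv_jv_j^{\mathsf T},\qquad \mathsf M_1=\sum_j\beta_jv_jv_j^{\mathsf T}.
$$

The $v_j$ are linearly independent, $\alpha_j,\beta_j\ge0$, and $\alpha_j+\beta_j=1$. Put $p_j=\alpha_jv_{j0}^2$ and $q_j=\beta_jv_{j0}^2$. Both sets of weights sum to one, and $F=\sum_j\sqrt{p_jq_j}$.

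If $F=0$, any distributions with the given moments attain the bound, so assume $F>0$. For each $j$ with $v_{j0}\ne0$, place masses $p_j$ and $q_j$ at the point $x_j$ defined by $u_{x_j}=v_j/v_{j0}$. Choose one such point $x_*$ at which both masses are positive.

For each remaining vector $v_j=(0,y_j^{\mathsf T})^{\mathsf T}$, move masses $\alpha_j/2R^2$ and $\beta_j/2R^2$ from $x_*$ to each of the points $x_*\pm Ry_j$. This adds exactly $\alpha_jv_jv_j^{\mathsf T}$ and $\beta_jv_jv_j^{\mathsf T}$ to the moment matrices. For large $R$, the resulting distributions have the prescribed moments, and their overlap tends to $F$. This proves Eq. (12).

**Comparison.** The inequality $\Theta_*\le\ell_{\rm c}$ follows from Eq. (7). For the other direction, choose dual vectors $f_j$ with $f_i^{\mathsf T}v_j=\delta_{ij}$. Let $\hat g$ be the combination of the identity and the $\hat A_k$ with coefficient vector $\sum_j(\beta_j-\alpha_j)v_{j0}f_j$. Then

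$$
\langle\hat g\rangle_1-\langle\hat g\rangle_0=\langle\hat g^2\rangle_0+\langle\hat g^2\rangle_1=d,\qquad
d=\sum_{j:\,v_{j0}\neq0}\frac{(p_j-q_j)^2}{p_j+q_j}.
$$

Using $(a\pm b)^2\le2a^2+2b^2$, we obtain $d^2+(\Delta_0g+\Delta_1g)^2\le2d$. If $d=0$, then $F=1$ and there is nothing to prove. Otherwise Eq. (C1) gives

$$
\sin^2\Theta_*\ge\frac{d^2}{d^2+(\Delta_0g+\Delta_1g)^2}\ge\frac d2\ge\frac12\sum_j(\sqrt{p_j}-\sqrt{q_j})^2=1-F .
$$

Thus $\cos\ell_{\rm c}\ge\cos^2\Theta_*$. Finally, convexity of $\cos\sqrt x$ on $[0,\pi^2]$ gives

$$
\cos^2\Theta_*=\tfrac12(1+\cos2\Theta_*)\ge\cos(\sqrt2\,\Theta_*),
$$

which completes the proof of Eq. (13).
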